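# A typed programming language characterizing polynomial time at all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kapron–Cook theorem identifies the type-2 functionals computable in polynomial time with the Basic Feasible Functionals, the terms of a typed language. Above type 2 that language is too weak. We prove a theorem of the same kind at every finite type. Inputs are sequential functionals, given to an oracle machine as decision trees, and running time is bounded by a higher-order polynomial in their sizes. The functionals so computed are exactly those definable in the simply typed lambda-calculus from first-order polynomial time functions, the conditional, and two constants of order three. Programs carry no resource annotation and need no termination assumption. The class gives back FP and BFF₂ at orders one and two, and no set of constants of order two generates it.

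## 1. Introduction

Polynomial time has a definition by machines and, since Cobham [Cob65], a description by a language. The same holds at type 2. Mehlhorn's class [Meh76] is the second-order part $\mathrm{BFF}_2$ of the Basic Feasible Functionals $\mathrm{BFF}$, which are the lambda-terms over $\mathrm{FP}$ and one bounded recursor [CK89, CU93]. Kapron and Cook [KC96] proved that $\mathrm{BFF}_2$ is what oracle machines compute in time polynomial in the sizes of their inputs. Building on [KS18], Hainry, Kapron, Marion and Péchoux [HKMP22] captured this class by a tier-based language with tractable type inference. They later removed its lambda-closure and its termination assumption [HKMP25].

These results stop at type 2. Two obstacles stand in the way of going higher.

1. Although $\mathrm{BFF}$ is defined at all types, from order three on it misses functionals that are fast relative to the size of their input [IKR02, Fér17]. Férée [Fér17] therefore defined higher-order polynomial time by machines, measuring an input by the length of its dialogues. Such a definition does not say which programming primitives generate the class.
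2. Completeness proofs at type 2 rely on a bound that is revised only a constant number of times. At order three the number of revisions is unbounded. From order four on, time bounds contain bound variables of function type. The procedures that a program passes to its input must then be clocked in the sizes of their own, unknown, functional arguments.

**Our contribution.** We overcome both obstacles at all orders. We work with the sequential functionals of Berry and Curien [BC82], in the extensional form of [CCF94]. Such a functional is a decision tree whose questions explore the decision trees of its arguments. An input of any type is thus an ordinary oracle. We define its size following Férée, and write $\mathrm{POLY}$ for the functionals computable in time bounded by a higher-order polynomial in the sizes of their inputs.

Let $\lambda(X)$ be the set of functionals denoted by closed simply typed terms with constants in $X$. We use two constants of order three:

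- $\mathsf{loop}$ builds a word one bit at a time, for as long as it is shorter than a limit. The limit is recomputed in each round, and sees the word only through a predicate.
- $\mathsf{trace}$ lists the calls that a procedure makes to its argument.

**Theorem 1.1.** *For a sequential functional $x$ of any finite type, the following are equivalent.*

1. *$x\in\mathrm{POLY}$.*
2. *The decision tree of $x$ is error-free, its labels are computed by a function in $\mathrm{FP}$, and its size is bounded by a higher-order polynomial.*
3. *$x\in\lambda(\mathrm{FP}\cup\{\mathsf{if},\mathsf{loop},\mathsf{trace}\})$.*

The only condition on a program is simple typability, which is decidable in polynomial time. To our knowledge, this is the first language that is sound and complete at every finite type for a class defined by bounding running time in the sizes of the inputs. The theorem also shows that no new programming principle is needed after order three.

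The implication (1)⇒(2) is Corollary 6.2. Soundness, (3)⇒(1), is Theorem 7.4. The main work is completeness, (2)⇒(3), which is Theorem 8.4. A program cannot compute the size of a functional input. We show instead that the value of any higher-order polynomial on the explored part of the inputs can be produced by a program that receives Boolean advice (Theorem 8.3). The advice is computable in first-order polynomial time, and Boolean information is what $\mathsf{loop}$ lets through to its limit.

The class $\mathrm{POLY}$ agrees with $\mathrm{FP}$ and $\mathrm{BFF}_2$ at orders one and two, and strictly extends $\mathrm{BFF}$ at order three (Proposition 9.1). It is stable under natural changes in its definition (Proposition 9.2). Order three is optimal for the constants (Theorem 9.3).

*Outline.* §3 defines the model and the class. §4 gives the language, and §5 illustrates it. §6 proves two preliminary properties. §7 and §8 prove soundness and completeness. §9 contains the remaining results.

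## 2. Related work

**Languages for $\mathrm{BFF}$.** Besides the tier-based systems above, type-2 feasibility has been studied through ramified types [DR06] and polynomial interpretations [BDKV24]. At all orders, $\mathrm{BFF}$ is described by bounded loop programs [CK89], by machines with built-in clocks [Set95, IKR02], and by interpretations [HP20]. These results concern $\mathrm{BFF}$, so they do not cover Example 5.3.

**Higher-order running time.** The closest work is Férée's [Fér17]. Two ideas are his: measuring a strategy by its dialogues with arguments of bounded size, and bounding running time by a lambda-term over $+$ and $\times$ in these sizes. We transfer them from the games model of PCF to sequential algorithms. We do not claim that the two resulting classes coincide. Buss and Kapron [BK02] study resource-bounded decision trees at type 2. Higher-order polynomials are studied for their own sake in [LZ25]. The notion of [BCD20] bounds time by a security parameter and not by the sizes of the arguments.

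**Sources of the constructions.** With general recursion and a control operator, one can read off and execute the tree of a sequential functional [CCF94, KCF93]. Lemma 8.2 is a version of this without general recursion. The constant $\mathsf{trace}$ combines an escape with a modulus functional of the kind studied by Longley [Lon02]. The exit test of $\mathsf{loop}$ is a variant, on lengths, of Spector's stopping condition for bar recursion [Spe62]. Witnessing the value of a polynomial by the queries that attain it is the idea of Kapron and Cook's proof [KC96]. Theorem 8.3 carries that idea to all types.

## 3. Sequential functionals and polynomial time

### 3.1 Decision trees and their semantics

Let $\mathbb W=\{0,1\}^*$, with empty word $\epsilon$ and concatenation written by juxtaposition. Types are built from $\mathbb W$ with $\to$. Every type has the form $\sigma=\sigma_1\to\dots\to\sigma_k\to\mathbb W$. Its *order* is $0$ if $k=0$, and otherwise one more than the largest order of a $\sigma_i$. Tuples are written $\overline y$.

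All data are coded as words. Let $\ulcorner w\urcorner$ be $w$ with each bit doubled, followed by $01$. A *list* is a word $\langle w_1,\dots,w_n\rangle=\ulcorner w_1\urcorner\cdots\ulcorner w_n\urcorner$, and $d{::}w$ is the list $d$ extended by the entry $w$. A *label* is an *output* $\mathrm{out}(w)=0w$ or a *question* $\mathrm{ask}(i,b)=1^i0b$, with $i\ge1$.

For a list $d$, let $d^{(i)}$ be the set of words $b{::}r$ such that $\mathrm{ask}(i,b)$ occurs at an odd place of $d$ and is followed by $r$. We write $d^\bullet$ for $(d^{(1)},\dots,d^{(k)})$.

**Definition 3.1.** Addresses, positions and trees of type $\sigma=\sigma_1\to\dots\to\sigma_k\to\mathbb W$ are defined by induction on $\sigma$.

- The empty list is an *address*.
- If $a$ is an address, then $a{::}\mathrm{out}(w)$ is a *position*. So is $a{::}\mathrm{ask}(i,b)$, for every address $b$ open in the tree $a^{(i)}$ of type $\sigma_i$.
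- If $\pi=a{::}\mathrm{ask}(i,b)$ is a position and $b{::}r$ is a position of type $\sigma_i$, then $\pi{::}r$ is an address.

A *tree* is a set $x$ of positions that is closed under initial sublists of odd length and has at most one member $a{::}l$ for each $a$. For such a member we put $x[a]=l$. An address is *reachable* in $x$ if it is empty or has the form $\pi{::}r$ with $\pi\in x$. It is *open* if it is reachable and has no label.

A *sequential functional*, or just *functional*, is a tree in which every open address $a$ is marked with an *error* $x[a]\in\{\bot,\top\}$. It is *error-free* if it has no open address. A bare tree is regarded as the functional whose marks are all $\bot$.

Thus an address $a$ is a history of questions and answers, and $a^{(i)}$ is what it has revealed about argument $i$. This set is a tree, because each answer labels one open address. No question occurs twice in an address. The functionals of type $\mathbb W$ are the words and the two errors. We write $u\subseteq y$ for inclusion of the sets of positions.

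The *run* of $x$ on $\overline y$ starts at the empty address. At address $a$ it proceeds as follows.

- If $x[a]$ is an error or $\mathrm{out}(w)$, the result is that error or $w$.
- If $x[a]=\mathrm{ask}(i,b)$ and $y_i[b]$ is an error, the result is that error.
- Otherwise the run moves to $a{::}x[a]{::}y_i[b]$.

An infinite run has result $\bot$. The result is written $x(\overline y)$.

**Lemma 3.2.**

1. *A reachable address $a$ of $x$ is visited on $\overline y$ if and only if $a^{(i)}\subseteq y_i$ for all $i$.*
2. *If $x(\overline u)$ is a word and $u_i\subseteq y_i$ for all $i$, then $x(\overline y)=x(\overline u)$.*
3. *If $x(\overline y)=x'(\overline y)$ for all $\overline y$, then $x=x'$.*

*Proof.* (1) is an induction on $a$. It also shows that a run consults only reachable addresses of the $y_i$. In (2), the two runs are identical.

For (3), suppose $x\ne x'$. Take a shortest address $a$ at which they differ. It is reachable in both, and both visit it on $a^\bullet$. If neither $x[a]$ nor $x'[a]$ is a question, then $x(a^\bullet)\neq x'(a^\bullet)$. Otherwise, say $x[a]=\mathrm{ask}(i,b)$. Changing the mark of $b$ in $a^{(i)}$ to $\top$ changes the result of $x$ and not that of $x'$. So the results differ before or after this change. ∎

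A *procedure* is a deterministic process, not necessarily effective, that asks for labels $y_i[b]$. The address $b$ must be reachable in the part of $y_i$ received so far. Questions may be repeated. An error in an answer aborts the procedure with that error as result. Otherwise it ends with a word or an error, or it runs forever, with result $\bot$.

Deleting repeated questions turns a procedure into a functional with the same results. This functional is unique by Lemma 3.2(3). Fixing some arguments of a procedure gives a procedure, which defines partial application. The functionals form an extensional model of the simply typed lambda-calculus [CCF94]. The constructions of §7, read without their time bounds, also prove this.

A functional of order one is *strict* if it first asks for all its arguments, from left to right. We identify a map $\mathbb W^n\to\mathbb W\cup\{\bot,\top\}$ with the corresponding strict functional. A *predicate* is such a map with values in $\{0,1\}$. When $G$ is run on a strict unary $g$, the question at address $\langle\mathrm{ask}(1,\epsilon),\mathrm{out}(v)\rangle$ is *the call at $v$*.

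To compare with set-theoretic functionals, say that a word *realizes* itself, and that $x$ *realizes* $\Phi$ if $x(y)$ realizes $\Phi(\varphi)$ whenever $y$ realizes $\varphi$.

### 3.2 Sizes and running time

Let $\mathbb M_{\mathbb W}=\mathbb N\cup\{\infty\}$. Let $\mathbb M_{\sigma\to\tau}$ be the set of monotone maps $\mathbb M_\sigma\to\mathbb M_\tau$, ordered pointwise. A number used at a higher type denotes the constant map.

A *polynomial* is a simply typed term over $0,1,+,\times$, interpreted in $\mathbb M$ with $0\times\infty=0$. In long normal form, the polynomials of ground type are
$$P::=0\mid 1\mid P+P\mid P\times P\mid X(\lambda\overline Y_1.P,\dots,\lambda\overline Y_m.P),\qquad m\ge 0.\tag{1}$$
In particular, $P(n,\dots,n)$ is an ordinary polynomial in $n$.

**Definition 3.3.** The *size* $\|x\|\in\mathbb M_\sigma$ of a functional of type $\sigma$ is
$$\|x\|(B_1,\dots,B_k)=\sup\{\,|\pi| : \pi\in x,\ \|\pi^{(i)}\|\le B_i\text{ for all }i\,\}.$$
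Here $|\pi|$ is the length of $\pi$ as a word, and $\sup\emptyset=0$.

For a word, $\|w\|=2|w|+4$. For a strict unary $f$, let $|f|(n)$ be the largest length of a word $f(v)$ with $|v|\le n$, as in [KC96]. Then
$$\|f\|(n)\le n+2|f|(n)+10.\tag{2}$$

**Lemma 3.4.**

1. *If $u\subseteq y$, then $\|u\|\le\|y\|$.*
2. *For $B\in\mathbb M_\sigma$, we have $\|x\|\le B$ if and only if $|\pi|\le B(\|\pi^\bullet\|)$ for all $\pi\in x$.*
3. *If $d$ is an address or a position, the positions of $d^{(i)}$ are shorter than $d$. Hence $\|d^{(i)}\|\le|d|$.*
4. *The positions met in the run of $x$ on $\overline y$ have length at most $\|x\|(\|\overline y\|)$.*
5. *If $b{::}r\in y$ and $|b|\le n$, then $|b{::}r|\le\|y\|(n,\dots,n)$.*

*Proof.* (1) and (3) are immediate. For (2), the forward direction evaluates both sides at $\|\pi^\bullet\|$, and the converse uses the monotonicity of $B$. Item (4) follows from (1) and Lemma 3.2(1). Item (5) follows from (3), since $(b{::}r)^\bullet=b^\bullet$. ∎

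A *machine* is a procedure carried out by an oracle Turing machine that never raises an error itself. Its query tape is erased after each question, and receiving an answer costs the length of that answer. Its running time is the number of steps until it halts or is aborted.

**Definition 3.5.** $\mathrm{POLY}$ is the set of functionals computed by a machine for which there is a polynomial $P$ such that the running time on every $\overline y$ is at most $P(\|\overline y\|)$.

Below, "time polynomial in $A$" means at most $c(A+1)^c$ steps, for a constant $c\geq 1$.

## 4. Typed programming language

### 4.1 Terms and constants

A *program* is a closed simply typed lambda-term over the constants below. Let $[w]$ be $1$ if $w=1$ and $0$ if $w$ is any other word. For an error $e$, let $[e]=e$.

**Operators.** Every function of $\mathrm{FP}$, of any arity, is a strict constant. We write $t;t'$ for the second projection applied to $t$ and $t'$. Its value is $t$ if $t$ is an error, and $t'$ otherwise.

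**Conditional.** The constant $\mathsf{if}:\mathbb W\to\mathbb W\to\mathbb W\to\mathbb W$ asks for its first argument. It then returns the second argument if the first is $1$, and the third otherwise.

**Loop.** The constant $\mathsf{loop}$ has type $((\mathbb W\to\mathbb W)\to\mathbb W)\to(\mathbb W\to\mathbb W\to\mathbb W)\to\mathbb W$. Let $p_s$ be the strict function $z\mapsto[p(s,z)]$. Then $\mathsf{loop}(F,p)$ is the result of
$$s:=\epsilon;\quad\mathtt{while}\ \big(|s|<|F(p_s)|\big)\ \{\,s:=s\,p_s(\epsilon)\,\}\quad\mathtt{return}\ s.$$

**Trace.** The constant $\mathsf{trace}$ has type $((\mathbb W\to\mathbb W)\to\mathbb W)\to\mathbb W$. To evaluate $\mathsf{trace}(G)$, run $G$ on the strict function $v\mapsto\epsilon$. Stop when $G$ outputs a word, or as soon as it makes a call at a word beginning with $1$. Return the list of the words at which calls were made, in order.

For both $\mathsf{loop}$ and $\mathsf{trace}$, an error met on the way is the result, and a computation that never stops has result $\bot$.

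### 4.2 Some intuitions

The type of $\mathsf{loop}$ does the work that tiers do in [HKMP22]. The state $s$ has low tier and grows by one bit per round. The limit $F$ has high tier and is fixed before the loop starts. Information may flow from $s$ to $F$, but only as bits. This is a form of declassification, a notion used at order two in [HKMP24].

By (2), all the functions $p_s$ have size at most $\lambda n.\,n+12$. So the limit may increase any number of times, yet it never exceeds $\|F\|(\lambda n.\,n+12)$. The programmer does not have to know this number.

The size of an input also counts its questions, which need not show in its output. The constant $\mathsf{trace}$ turns them into a word that can serve as a limit.

## 5. Examples

**Example 5.1 (Constant limit).** The term $\mathsf{loop}(\lambda\gamma.w,\,p)$ builds a word of length $|w|$, each bit being computed from the earlier ones. This is an ordinary bounded loop.

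**Example 5.2 (Unboundedly many revisions).** Let $\chi_s$ be the characteristic function of $\{s\}$. Let $p(s,\epsilon)=1$ and $p(s,1z)=\chi_s(z)$. The program
$$\lambda F.\ \mathsf{loop}\big(\lambda\gamma.F(\lambda z.\gamma(1z)),\ p\big)$$
returns $1^n$ for the least $n$ with $|F(\chi_{1^n})|\le n$. In every round before the last, the limit may be longer than all earlier ones.

**Example 5.3 (Beyond $\mathrm{BFF}$).** This is a variant of an example from [IKR02]. Let $n(w)$ be the integer with binary notation $1w$. Let $c_w$ be the characteristic function of the words of length $n(w)$, and let $o$ be the strict function $z\mapsto0$. Put
$$\Psi(F,w)=\begin{cases}1^{n(w)}&\text{if }F(c_w)\ne F(o),\\ \epsilon&\text{otherwise.}\end{cases}$$
By the usual majorization argument, the output length of a basic feasible functional on $\{0,1\}$-valued $F$ is bounded by a polynomial in $|w|$ independent of $F$. Taking $F=\lambda f.[f(1^{n(w)})]$ shows that $\Psi\notin\mathrm{BFF}$.

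Now let $T=\mathsf{trace}\big(\lambda g.\,(F(\lambda z.(g(0z);0));g(1))\big)$. By Lemma 6.3, $T$ has an entry $0z$ for every call at $z$ that $F$ makes to $o$. If $F(c_w)\neq F(o)$, one such $z$ has length $n(w)$. Hence $\Psi$ is realized by the program that returns $1^{\min(n(w),|T|)}$ when $F(c_w)\ne F(o)$, and $\epsilon$ otherwise.

## 6. Properties of machines and traces

### 6.1 Reading a tree off a machine

We first show that a partial application of a polynomial time functional has polynomial size and easily computed labels.

**Lemma 6.1.** *Let a machine $M$ compute $z$ in time $P$. Let $t=z(\overline y)$, where $\overline y$ is an initial, possibly empty, tuple of arguments.*

1. *$\|t\|\le\lambda\overline B.\ c\,(P(\|\overline y\|,\overline B)+1)$, where $c$ depends only on $M$.*
2. *A machine with oracles $\overline y$ computes $t[b]$, from any $b$ reachable in $t$, in time polynomial in $|b|+P(\|\overline y\|,|b|,\dots,|b|)$. If $t[b]$ is an error, this machine has that error as its result.*

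*Proof.* Run $M$ on $(\overline y,b^\bullet)$, answering the questions to the remaining arguments by looking them up in $b$. The functional $t$ is obtained from $M$ by fixing $\overline y$ and deleting repetitions. So the new questions of $M$ to the remaining arguments are at first exactly those listed in $b$. What $M$ does next determines $t[b]$: it asks another new question to these arguments, halts, is aborted by $\overline y$, or runs forever.

This takes at most $P(\|\overline y\|,\|b^\bullet\|)$ steps of $M$. Lemma 3.4(3) then gives (2).

If $t[b]$ is a label, $M$ has written or received every entry of $b{::}t[b]$. Therefore $|b{::}t[b]|\le c\,(P(\|\overline y\|,\|b^\bullet\|)+1)$, and Lemma 3.4(2) gives (1). ∎

**Corollary 6.2.** *Every $x\in\mathrm{POLY}$ is error-free and has size bounded by a polynomial. Moreover, $a\mapsto x[a]$ agrees on reachable addresses with a function of $\mathrm{FP}$.*

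*Proof.* Take $\overline y$ empty in Lemma 6.1. The bound in (2) is then an ordinary polynomial in $|b|$, and there is no oracle to abort the computation. So every reachable address has a label. Cutting the computation off at this bound gives a total function of $\mathrm{FP}$. ∎

### 6.2 Observing calls

The value of $\mathsf{trace}(G)$ can be deduced from the way $G$ propagates errors.

**Lemma 6.3.** *Let $v_1,\dots,v_n$ be distinct words beginning with $0$. Call a strict $g$* clean *if $g(v_1),\dots,g(v_n)$ are all words. Suppose that, for every strict $g$ that is not clean, $G(g)$ is the first error in this sequence.*

1. *If $G(g)$ is the same error $e$ for all clean $g$, then $\mathsf{trace}(G)=e$.*
2. *Let $v$ begin with $1$. If $G(g)=g(v)$ whenever $g$ is clean and $g(v)$ is an error, then $\mathsf{trace}(G)=\langle v_1,\dots,v_n,v\rangle$.*

*Proof.* Consider the run of $G$ on the strict function with constant value $\epsilon$. Let $m\le n$, and assume that the first $m-1$ calls are at $v_1,\dots,v_{m-1}$. Let $g$ be $\epsilon$ on these words and $\bot$ elsewhere. Let $g'$ differ from $g$ only by $g'(v_m)=\top$. The three runs agree up to the next call. Since $G(g)=\bot$ and $G(g')=\top$, that call exists and is at $v_m$. By induction, the first $n$ calls are at $v_1,\dots,v_n$.

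In case (2), the same argument shows that the next call is at $v$.

In case (1), take the two functions that are $\epsilon$ on $v_1,\dots,v_n$ and, elsewhere, constantly $\bot$ or constantly $\top$. A further call would distinguish them. So there is none, and the run has result $e$. ∎

## 7. Soundness

**Lemma 7.1 (Evaluation).** *At every type, $\lambda x\,\overline y.\ x(\overline y)$ is in $\mathrm{POLY}$.*

*Proof.* The machine performs the run of $x$ on $\overline y$. Let $N=\|x\|(\|\overline y\|)$. By Lemma 3.4(4), all positions met have length at most $N$, so there are at most $N+1$ rounds. By Lemma 3.4(5), the answers of $y_i$ have length at most $\|y_i\|(N,\dots,N)$. The time is polynomial in the sum of these bounds. ∎

**Lemma 7.2 (Application).** *If $h,z\in\mathrm{POLY}$, then $\lambda\overline y.\ h(\overline y)(z(\overline y))$ is in $\mathrm{POLY}$ whenever it is well typed.*

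*Proof.* Let $P_h$ and $P_z$ be the time bounds. On input $(\overline y,\overline v)$, simulate the machine for $h$ on $(\overline y,t,\overline v)$, where $t=z(\overline y)$. By Lemma 6.1(1), it makes at most
$$N=P_h\big(\|\overline y\|,\ \lambda\overline B.\,c\,(P_z(\|\overline y\|,\overline B)+1),\ \|\overline v\|\big)$$
steps. So it puts at most $N$ questions to $t$, each at a reachable address of length at most $N$. Answer each by a fresh run of the machine of Lemma 6.1(2). The total time is polynomial in $N+P_z(\|\overline y\|,N,\dots,N)$, which is a polynomial in the sizes of the inputs. ∎

**Lemma 7.3.** *All constants of the language are in $\mathrm{POLY}$.*

*Proof.* This is clear for the operators and $\mathsf{if}$.

For $\mathsf{trace}(G)$, the function given to $G$ has size at most $\lambda n.\,n+12$, by (2). By Lemma 3.4(4), the run takes time polynomial in $\|G\|(\lambda n.\,n+12)$.

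For $\mathsf{loop}(F,p)$, let $N=\|F\|(\lambda n.\,n+12)$. By (2) and Lemma 3.4(4), every position in a run of $F$ on any $p_s$ has length at most $N$. So every limit has length at most $N$, and $|s|\le N$ throughout. There are at most $N+1$ rounds. Each needs at most $N+1$ values $p(s,z)$, with $|z|\le N$. Each value is obtained in time polynomial in $N+\|p\|(2N+4,2N+4)$. ∎

**Theorem 7.4 (Soundness).** *Every program denotes a functional of $\mathrm{POLY}$.*

*Proof.* We show by induction on $t$ that $\lambda\overline y.t$ is in $\mathrm{POLY}$ whenever $\overline y$ contains the free variables of $t$. A machine may ignore some of its oracles, so variables are covered by Lemma 7.1 and constants by Lemma 7.3. For an abstraction, apply the induction hypothesis to its body. For an application, use Lemma 7.2. ∎

## 8. Completeness

The proof has three steps. We first execute a tree, given its bits and a limit large enough to write down each position. We then build such limits for all polynomials. Finally we combine the two.

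In terms, we use functions of $\mathrm{FP}$ freely, extended arbitrarily to ill-formed inputs. Definitions by cases stand for nested conditionals.

### 8.1 Playing and replaying trees

**Definition 8.1.** Let $x$ be a tree of type $\sigma_1\to\dots\to\sigma_k\to\mathbb W$. A *presentation* of $x$ consists of a binary predicate $\beta$ and a functional $F:\sigma_1\to\dots\to\sigma_k\to(\mathbb W\to\mathbb W)\to\mathbb W$. For every address $a$ reachable in $x$ they must satisfy:

- **(P1)** $\beta(a,\epsilon)=1$ if and only if $a$ is not open.

When $a$ is not open and $\pi=a{::}x[a]$, they must also satisfy:

- **(P2)** for each proper prefix $s$ of the word $\pi$, the value $\beta(a,0s)$ is the bit of $\pi$ that follows $s$;
- **(P3)** $F(\pi^\bullet,\lambda z.\beta(a,1z))$ is a word of length at least $|\pi|$.

For a strict unary $g$, let $x^g$ be the functional that follows $x$ and reports to $g$, as follows.

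- At an address $a$ labelled in $x$, it ends with $g(0(a{::}x[a]))$ if this is an error. Otherwise it has the label $x[a]$.
- At an address $a$ open in $x$, it ends with the value $g(1a)$.

**Lemma 8.2.** *For each type $\sigma$ there are programs $\mathsf{play}_\sigma$, $\mathsf{replay}_\sigma$ and $\mathsf{label}_\sigma$ with the following properties.*

1. *If $(\beta,F)$ presents $x$ and $g$ is strict, then $\mathsf{play}_\sigma(\beta,F,g)=x^g$.*
2. *Let $a$ be reachable in $y$, and let $(\beta_j,F_j)$ present $a^{(j)}$ for each $j$. Then $\mathsf{replay}_\sigma(y,\beta_1,F_1,\dots,\beta_k,F_k)$ is $a{::}y[a]$ if $y[a]$ is a label, and is the error $y[a]$ otherwise.*
3. *If $a$ is reachable in $y$, then $\mathsf{label}_\sigma(y,a)=y[a]$.*

*Proof.* We argue by induction on $\sigma$, assuming all three items for $\sigma_1,\dots,\sigma_k$.

**(1)** The loop will write down the current position of $x$, bit by bit. Let $\mathrm{last}(s)$ be the longest prefix of $s$ that is a list with an odd number of entries, or $\epsilon$ if there is none. With $\beta,F,g$ and the arguments $\overline v$ as free variables, define
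$$\begin{aligned}
\mathrm{addr}(s)&=\begin{cases}g(0\,\mathrm{last}(s))\,;\ \big(\mathrm{last}(s){::}\mathsf{label}_{\sigma_i}(v_i,b)\big)&\text{if }\mathrm{last}(s)\text{ ends with }\mathrm{ask}(i,b),\\ \epsilon&\text{otherwise,}\end{cases}\\
\mathrm{live}(s)&=\begin{cases}0&\text{if }\mathrm{last}(s)\text{ ends with an output},\\ \beta(\mathrm{addr}(s),\epsilon)&\text{otherwise,}\end{cases}\\
p(s,z)&=\begin{cases}\beta(\mathrm{addr}(s),0s)&\text{if }z=\epsilon,\\ \mathrm{live}(s)&\text{if }z=0,\\ \beta(\mathrm{addr}(s),z)&\text{otherwise,}\end{cases}\\
H(\gamma)&=\mathsf{if}\big(\gamma(0),\ F(\overline v,\lambda z.\gamma(1z)),\ \epsilon\big).
\end{aligned}$$
The first case of $\mathrm{addr}$ stands for $k$ cases, one for each $i$. With $S=\mathsf{loop}(H,p)$, put
$$\mathsf{play}_\sigma(\beta,F,g,\overline v)=\begin{cases}g(0S)\,;\,w&\text{if }S\text{ ends with }\mathrm{out}(w),\\ g(1\,\mathrm{addr}(S))&\text{otherwise.}\end{cases}$$

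We compare the loop with the run of $x^g$ on $\overline v$. Suppose that the state of the loop is $\rho$, where $\rho$ is $\epsilon$ or a position met in the run of $x$ on $\overline v$. Suppose also that all earlier positions were reported to $g$ without error.

If $\rho$ ends with $\mathrm{out}(w)$, the limit is $\epsilon$ and the loop returns $\rho$. The result is $g(0\rho);w$, as required.

Otherwise, computing the limit starts by evaluating $\mathrm{addr}(\rho)$. If $\rho$ ends with $\mathrm{ask}(i,b)$, this evaluates first $g(0\rho)$ and then $v_i[b]$, by item (3) at type $\sigma_i$. If one of them is an error, the first such error is the result of both $\mathsf{play}_\sigma$ and $x^g$. In all other cases, $a=\mathrm{addr}(\rho)$ is the next address of the run. There are then two possibilities.

- The address $a$ is open. By (P1) the limit is $\epsilon$, so the loop returns $\rho$. The result is $g(1a)$, as required.
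- The address $a$ is labelled. Let $\pi=a{::}x[a]$. Every proper prefix $s$ of $\pi$ that extends $\rho$ has $\mathrm{last}(s)=\rho$, and hence $\mathrm{addr}(s)=a$. For such $s$ the limit is $F(\overline v,\lambda z.\beta(a,1z))$. We have $\pi^{(j)}\subseteq v_j$ for all $j$. So, by (P3) and Lemma 3.2(2), the limit is a word of length at least $|\pi|>|s|$. By (P2), the loop appends the next bit of $\pi$. It therefore reaches the state $\pi$, and the argument repeats.

If this goes on forever, both results are $\bot$. Lemma 3.2(3) now gives (1).

**(2)** Let $\mathrm{tag}_j\in\mathrm{FP}$ send $0(b{::}r)$ to $0\langle\mathrm{ask}(j,b),r\rangle$ and $1b$ to $1\langle\mathrm{ask}(j,b)\rangle$. Define
$$t_j=\mathsf{play}_{\sigma_j}\big(\beta_j,F_j,\lambda w.g(\mathrm{tag}_j(w))\big),\qquad G=\lambda g.\ g\big(1\langle\mathrm{out}(y(t_1,\dots,t_k))\rangle\big).$$
The program $\mathsf{replay}_\sigma$ computes $\mathsf{trace}(G)$, deletes the first bit of each entry, and concatenates the resulting words.

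Write $a=\langle q_1,r_1,\dots,q_n,r_n\rangle$ and $w_m=0\langle q_m,r_m\rangle$. The words $w_m$ are distinct. Let $g$ be strict. By item (1) at type $\sigma_j$, the functional $t_j$ is $(a^{(j)})^{g\circ\mathrm{tag}_j}$.

Consider the run of $y$ on $\overline t$. If $g(w_1),\dots,g(w_{m-1})$ are words, its $m$-th question is $q_m$. The answer is $r_m$ if $g(w_m)$ is a word, and the error $g(w_m)$ otherwise. So the general hypothesis of Lemma 6.3 holds for $w_1,\dots,w_n$. For clean $g$, the run reaches $a$, and there are three cases.

- If $y[a]$ is an error, then $G(g)=y[a]$.
- If $y[a]$ is an output, then $G(g)=g(1\langle y[a]\rangle)$.
- If $y[a]=\mathrm{ask}(j,b)$, then $b$ is open in $a^{(j)}$. When $g(1\langle y[a]\rangle)$ is an error, $t_j[b]$ is that error, and so is $G(g)$.

By Lemma 6.3, $\mathsf{trace}(G)$ is the error $y[a]$ in the first case. In the other two it is $\langle w_1,\dots,w_n,1\langle y[a]\rangle\rangle$, from which the program obtains $a{::}y[a]$.

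**(3)** A predicate $\beta_j$ satisfying (P1) and (P2) for the finite tree $a^{(j)}$ is computable in polynomial time with $a$ as a parameter. By Lemma 3.4(3), the constant limit $F_j=\lambda\overline v\,\gamma.\,a$ satisfies (P3). Let $\mathsf{label}_\sigma(y,a)$ be the last entry of $\mathsf{replay}_\sigma(y,\beta_1,F_1,\dots,\beta_k,F_k)$. ∎

In item (2), the address $a$ is not an input of $\mathsf{replay}_\sigma$. The program rebuilds it from bits and limits for the trees $a^{(j)}$, whose positions may be much shorter than $a$. The next proof depends on this.

### 8.2 Polynomials from Boolean advice

A finite tree is given to a first-order algorithm as the list of its positions.

**Theorem 8.3.** *Let $P(X_1,\dots,X_k)$ be a polynomial of ground type, with $X_i$ of type $\sigma_i$. There are a program*
$$C_P:\sigma_1\to\dots\to\sigma_k\to(\mathbb W\to\mathbb W)\to\mathbb W$$
*and a polynomial time predicate $A_P(\overline u,z)$ such that, for all finite trees $\overline u$,*
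$$C_P\big(\overline u,\ \lambda z.A_P(\overline u,z)\big)\text{ is a word of length exactly }P(\|\overline u\|).$$
*Moreover, $P(\|\overline u\|)$ is computable in unary from $\overline u$ in polynomial time.*

Here $C_P$ receives $\overline u$ as functionals, while $A_P$ receives their codes.

*Proof.* We use induction on the normal form (1), for all lists of variables at once. The constants $0$ and $1$ are trivial.

For $P=Q+R$ or $P=Q\times R$, let $A_P(\overline u,0z)=A_Q(\overline u,z)$ and $A_P(\overline u,1z)=A_R(\overline u,z)$. The term $C_P(\overline x,\alpha)$ applies an operator that adds, or multiplies, lengths to
$$C_Q(\overline x,\lambda z.\alpha(0z))\quad\text{and}\quad C_R(\overline x,\lambda z.\alpha(1z)).$$

Now let $P=X_i(\lambda\overline Y_1.Q_1,\dots,\lambda\overline Y_m.Q_m)$. The induction hypothesis applies to each $Q_j(\overline X,\overline Y_j)$.

*The value.* Call a position $\pi\in u_i$ *admissible* if
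$$|\rho|\le Q_j(\|\overline u\|,\|\rho^\bullet\|)\qquad\text{for all }j\le m\text{ and all }\rho\in\pi^{(j)}.\tag{3}$$
By Lemma 3.4(2), this says that $\|\pi^{(j)}\|\le\lambda\overline Y_j.\,Q_j(\|\overline u\|,\overline Y_j)$ for all $j$. By Definition 3.3, $P(\|\overline u\|)$ is therefore the largest length of an admissible position, or $0$ if there is none.

There are polynomially many inequalities (3) to test. Each concerns finite trees $(\overline u,\rho^\bullet)$ with codes of polynomial length, and is decided in polynomial time by the induction hypothesis. So in polynomial time we can find the lexicographically first admissible position $\pi$ of largest length, or find that none exists. This proves the last claim of the theorem.

*The advice.* If no position is admissible, let $A_P(\overline u,z)=0$ for all $z$. Otherwise, for each $j$, let $\beta_j$ be the predicate prescribed by (P1) and (P2) for the tree $\pi^{(j)}$, together with
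$$\beta_j(b,1z)=A_{Q_j}(\overline u,\rho^\bullet,z)\qquad\text{when }\rho=b{::}r\in\pi^{(j)}.$$
Put $A_P(\overline u,\epsilon)=1$ and $A_P(\overline u,\langle1^j,b,z\rangle)=\beta_j(b,z)$. All unspecified values are $0$. This predicate is computable in polynomial time.

*The program.* With $\beta'_j=\lambda b\,z.\,\alpha(\langle1^j,b,z\rangle)$ and $F_j=\lambda\overline v\,\gamma.\,C_{Q_j}(\overline x,\overline v,\gamma)$, put
$$C_P(\overline x,\alpha)=\mathsf{if}\big(\alpha(\epsilon),\ \mathsf{replay}_{\sigma_i}(x_i,\beta'_1,F_1,\dots,\beta'_m,F_m),\ \epsilon\big).$$

*Correctness.* Take $\overline x=\overline u$ and $\alpha=\lambda z.A_P(\overline u,z)$. If no position is admissible, the result is $\epsilon$, as required.

Otherwise $\beta'_j=\beta_j$. For $\rho=b{::}r\in\pi^{(j)}$ we have
$$F_j\big(\rho^\bullet,\lambda z.\beta_j(b,1z)\big)=C_{Q_j}\big(\overline u,\rho^\bullet,\lambda z.A_{Q_j}(\overline u,\rho^\bullet,z)\big).$$
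By the induction hypothesis this is a word of length $Q_j(\|\overline u\|,\|\rho^\bullet\|)$, which is at least $|\rho|$ by (3). So (P3) holds, and $(\beta_j,F_j)$ presents $\pi^{(j)}$.

Write $\pi=a{::}u_i[a]$, so that $a^{(j)}=\pi^{(j)}$. By Lemma 8.2(2), the program returns $\pi$, whose length is $P(\|\overline u\|)$. ∎

### 8.3 Proof of completeness

**Theorem 8.4 (Completeness).** *Let $x$ be error-free, with labels computed by a function of $\mathrm{FP}$, and with $\|x\|\le\lambda\overline X.P$ for a polynomial $P$. Then $x$ is denoted by a program.*

*Proof.* Let $\sigma$ be the type of $x$. Define $\beta$ on reachable addresses by
$$\beta(a,\epsilon)=1,\qquad\beta(a,0s)=\text{bit number }|s|+1\text{ of }a{::}x[a],\qquad\beta(a,1z)=A_P(a^\bullet,z).$$
This extends to a predicate in $\mathrm{FP}$, and it satisfies (P1) and (P2).

Let $\pi=a{::}x[a]$, so that $\pi^\bullet=a^\bullet$. By Theorem 8.3, $C_P(\pi^\bullet,\lambda z.\beta(a,1z))$ is a word of length $P(\|\pi^\bullet\|)$. By Lemma 3.4(2), this length is at least $|\pi|$. So $(\beta,C_P)$ presents $x$.

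Let $g$ be the operator $v\mapsto\epsilon$. Since $x$ has no open address, $x^g=x$. By Lemma 8.2(1),
$$x=\mathsf{play}_\sigma(\beta,C_P,g).\qquad∎$$

Corollary 6.2, Theorem 8.4 and Theorem 7.4 together prove Theorem 1.1.

The equality just proved is an equality of trees. The program therefore puts the same questions to its inputs as the original machine, in the same order, up to repetition.

## 9. Other properties

### 9.1 Comparison with the Basic Feasible Functionals

We use the theorem of [KC96]: a set-theoretic functional $\Phi(\overline f,\overline w)$ of unary functions and words is in $\mathrm{BFF}_2$ if and only if an oracle Turing machine computes it in time bounded by a second-order polynomial in the $|f_i|$ and $|w_j|$.

**Proposition 9.1.**

1. *Such a $\Phi$ is realized in $\mathrm{POLY}$ if and only if it is in $\mathrm{BFF}_2$. If it has no function argument, this means that it is in $\mathrm{FP}$.*
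2. *Every member of $\mathrm{BFF}$, of any order, is realized in $\mathrm{POLY}$. The converse fails at order three.*

*Proof.* (1) Suppose that $x\in\mathrm{POLY}$ realizes $\Phi$. Run its machine on the strict versions of $\overline f$. A normal polynomial whose variables have order at most one is a second-order polynomial. So the estimate (2) of §3.2 gives the required time bound.

Conversely, let $M$ compute $\Phi$ in time $P$. On functionals $\overline y,\overline w$, first read the words $\overline w$. Then simulate $M$, answering a query $v$ to $f_i$ by evaluating $y_i(v)$. Until an error occurs, this is the computation of $M$ on the functions $f_i$ obtained from $v\mapsto y_i(v)$ by replacing errors with $\epsilon$.

By Lemma 3.4(4), $|f_i|(n)\le\|y_i\|(2n+4)$. So the number of steps of $M$ is bounded by a polynomial $T$ in the sizes of the inputs. A query to $f_i$ is answered in time polynomial in $T+\|y_i\|(2T+4)$.

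(2) The class $\mathrm{BFF}$ is the lambda-closure of $\mathrm{FP}$ and one recursor in $\mathrm{BFF}_2$ [CU93], whose function arguments can be made unary by pairing. These constants are realized in $\mathrm{POLY}$ by (1). Realization is a logical relation and $\mathrm{POLY}$ is closed under lambda-definability, so every term is realized. Example 5.3 refutes the converse. ∎

### 9.2 Robustness

Two choices in §3.2 might be questioned. Sizes count both sides of a dialogue, and time bounds apply also to inputs with errors. We show that changing both leaves the class as it is.

Let $\mathrm{own}(\pi)$ be the total length of the codes $\ulcorner l\urcorner$ of the entries at odd places of $\pi$. Define $\|x\|^\circ$ as in Definition 3.3, with $\mathrm{own}(\pi)$ in place of $|\pi|$ at all types. For a strict total $f$ we get $\|f\|^\circ(2n+4)=2|f|(n)+10$. This is the size of Kapron and Cook, up to coding.

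**Proposition 9.2.** *A machine has a polynomial time bound in $\|\overline y\|$ on all inputs if and only if it has a polynomial time bound in $\|\overline y\|^\circ$ on error-free inputs.*

*Proof.* By induction on $\sigma$ we find polynomials $U_\sigma$ and $V_\sigma$ with $\|x\|\le U_\sigma(\|x\|^\circ)$ and $\|x\|^\circ\le V_\sigma(\|x\|)$.

Since $\mathrm{own}(\pi)\le|\pi|$, we may take $V_\sigma(X)(\overline B)=X(U_{\sigma_1}B_1,\dots,U_{\sigma_k}B_k)$. For $U_\sigma$, put
$$U_\sigma(X)(\overline B)=n+n\sum_iB_i(n,\dots,n),\qquad\text{where }n=X(V_{\sigma_1}B_1,\dots,V_{\sigma_k}B_k).$$
To check this, let $X=\|x\|^\circ$, and let $\pi\in x$ satisfy $\|\pi^{(i)}\|\le B_i$ for all $i$. Then $\mathrm{own}(\pi)\le n$. So $\pi$ contains at most $n$ questions, each of length at most $n$. By Lemma 3.4(5) applied to $\pi^{(i)}$, the code of an answer from argument $i$ has length at most $B_i(n,\dots,n)$.

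The polynomials $U_\sigma$ give the forward implication. For the converse, let $y'$ be obtained from $y$ by labelling every open address with $\mathrm{out}(\epsilon)$. Then $y'$ is error-free. A new position is $\langle\mathrm{out}(\epsilon)\rangle$, or extends an old one by an answer and $\mathrm{out}(\epsilon)$. Hence
$$\|y'\|^\circ\le\|y\|^\circ+4\le V(\|y\|)+4.$$
Until it is aborted, the computation on $\overline y$ coincides with the computation on $\overline{y'}$. This gives the required bound. ∎

### 9.3 Optimality of the constants

**Theorem 9.3.**

1. *$\mathsf{loop}$ is not definable from $\mathsf{trace}$ and all members of $\mathrm{POLY}$ of order at most two. In particular, no set of constants of order at most two generates $\mathrm{POLY}$.*
2. *$\mathsf{trace}$ is not definable from $\mathrm{FP}$, $\mathsf{if}$ and $\mathsf{loop}$.*

*Proof.* (1) Call a functional *effective* if some machine computes it, with no time bound. Let $T_{\mathbb W}$ be the set of words. Let $T_{\sigma\to\tau}$ be the set of effective functionals that map $T_\sigma$ into $T_\tau$. The constructions of §7 preserve effectiveness. By induction on terms, every closed term whose constants are in $T$ is therefore in $T$.

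The constant $\mathsf{trace}$ is in $T$, because the function $v\mapsto\epsilon$ is.

Let $y\in T$ have order at most one. Every reachable address of $y$ is visited on some tuple of words, and there are finitely many tuples of words of bounded length. So $y$ is error-free and $\|y\|$ is finite at finite arguments. A polynomial time machine halts with a word on such inputs. Thus all members of $\mathrm{POLY}$ of order at most two are in $T$.

It remains to show that $\mathsf{loop}\notin T$. Let $K\subseteq\mathbb W$ be a Kleene tree, that is, an infinite decidable prefix-closed set with no computable infinite branch (see [LN15]). Let $F(\gamma)$ be the shortest word of the form $[\gamma(1)][\gamma(11)]\cdots[\gamma(1^n)]$ that is outside $K$. Then $F\in T$.

For $1\le m\le|s|$, let $p(s,1^m)$ be bit $m$ of the first word of length $|s|$ in $K$. Let $p$ be $0$ elsewhere. Then $p\in T$, and $|F(p_s)|>|s|$ for all $s$. So $\mathsf{loop}(F,p)=\bot$. This agrees with soundness, since $\|F\|(\lambda n.\,n+12)=\infty$.

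(2) Consider the logical relation that holds at ground type between equal words and between any two errors. The operators and $\mathsf{if}$ are related to themselves. So is $\mathsf{loop}$, since on related arguments the two loops pass through the same states. The functionals $\lambda g.\,(g(0);g(00);\epsilon)$ and $\lambda g.\,(g(00);g(0);\epsilon)$ are related, but their traces are different words. So $\mathsf{trace}$ is not related to itself. ∎

## 10. Conclusion and future work

For sequential functionals, polynomial time at every finite type is the simply typed lambda-calculus over $\mathrm{FP}$, the conditional and two constants of order three. The agreement between machines and languages, known at orders one and two from Cobham and from Kapron and Cook, thus holds throughout the type hierarchy.

The theorem depends on its model. Sequential functionals can observe the order in which their arguments ask questions. Every set-theoretic functional realized in $\mathrm{POLY}$ is realized by a program, but some programs, such as $\mathsf{trace}$, realize none. We have not characterized that extensional part, and we make no claim about classes defined over other type structures.

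It would also be useful to have an imperative syntax for $\mathsf{loop}$, with inferred tiers, in which the algorithms of $\mathrm{POLY}$ can be written more directly than by the general construction of §8.

## References

- [BC82] G. Berry and P.-L. Curien. Sequential algorithms on concrete data structures. *Theoretical Computer Science* 20, 1982.
- [BCD20] B. Barak, R. Crubillé and U. Dal Lago. On higher-order cryptography. *ICALP*, 2020.
- [BDKV24] P. Baillot, U. Dal Lago, C. Kop and D. Vale. On basic feasible functionals and the interpretation method. *FoSSaCS*, 2024.
- [BK02] S. R. Buss and B. M. Kapron. Resource-bounded continuity and sequentiality for type-two functionals. *ACM Transactions on Computational Logic* 3, 2002.
- [CCF94] R. Cartwright, P.-L. Curien and M. Felleisen. Fully abstract semantics for observably sequential languages. *Information and Computation* 111, 1994.
- [CK89] S. A. Cook and B. M. Kapron. Characterizations of the basic feasible functionals of finite type. *FOCS*, 1989.
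- [Cob65] A. Cobham. The intrinsic computational difficulty of functions. *Logic, Methodology and Philosophy of Science*, 1965.
- [CU93] S. A. Cook and A. Urquhart. Functional interpretations of feasibly constructive arithmetic. *Annals of Pure and Applied Logic* 63, 1993.
- [DR06] N. Danner and J. S. Royer. Adventures in time and space. *POPL*, 2006.
- [Fér17] H. Férée. Game semantics approach to higher-order complexity. *Journal of Computer and System Sciences* 87, 2017.
- [HKMP22] E. Hainry, B. M. Kapron, J.-Y. Marion and R. Péchoux. A tier-based typed programming language characterizing Feasible Functionals. *Logical Methods in Computer Science* 18(1), 2022.
- [HKMP24] E. Hainry, B. M. Kapron, J.-Y. Marion and R. Péchoux. Declassification policy for program complexity analysis. *LICS*, 2024.
- [HKMP25] E. Hainry, B. M. Kapron, J.-Y. Marion and R. Péchoux. Complete and tractable machine-independent characterizations of second-order polytime. *Logical Methods in Computer Science* 21(1), 2025.
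- [HP20] E. Hainry and R. Péchoux. Theory of higher order interpretations and application to Basic Feasible Functions. *Logical Methods in Computer Science* 16(4), 2020.
- [IKR02] R. J. Irwin, B. M. Kapron and J. S. Royer. On characterizations of the basic feasible functionals, part II. Manuscript, 2002.
- [KC96] B. M. Kapron and S. A. Cook. A new characterization of type-2 feasibility. *SIAM Journal on Computing* 25, 1996.
- [KCF93] R. Kanneganti, R. Cartwright and M. Felleisen. SPCF: its model, calculus, and computational power. *Semantics: Foundations and Applications*, LNCS 666, 1993.
- [KS18] B. M. Kapron and F. Steinberg. Type-two polynomial-time and restricted lookahead. *LICS*, 2018.
- [LN15] J. Longley and D. Normann. *Higher-Order Computability*. Springer, 2015.
- [Lon02] J. Longley. The sequentially realizable functionals. *Annals of Pure and Applied Logic* 117, 2002.
- [LZ25] D. Lim and M. Ziegler. Degrees of second and higher-order polynomials. *FSTTCS*, 2025.
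- [Meh76] K. Mehlhorn. Polynomial and abstract subrecursive classes. *Journal of Computer and System Sciences* 12, 1976.
- [Set95] A. Seth. Turing machine characterizations of feasible functionals of all finite types. *Feasible Mathematics II*, 1995.
- [Spe62] C. Spector. Provably recursive functionals of analysis. *Recursive Function Theory*, Proceedings of Symposia in Pure Mathematics 5, 1962.
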